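\documentclass[reqno,11pt]{amsart}

\usepackage[a4paper,left=23mm,right=23mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm,cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rmn}{\mathbb{R}^{m\times n}}
\newcommand{\dx}{\,dx}
\newcommand{\dy}{\,dy}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\na}{\nabla^{\alpha}}
\newcommand{\dac}{(-\Delta)^{\frac{1-\alpha}{2}}}
\newcommand{\F}{\mathcal{F}_{\alpha}}
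\newcommand{\Frel}{\mathcal{F}^{\mathrm{rel}}_{\alpha}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Sp}{S^{\alpha,p}}
\newcommand{\Spo}{S^{\alpha,p}_0}
\newcommand{\Spgm}{S^{\alpha,p}_g(\Omega;\R^m)}
\newcommand{\Of}{\Omega_{\alpha,p}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\fout}{f_{\mathrm{out}}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\weakto}{\rightharpoonup}

\title[Lower semicontinuity of fractional variational integrals]{Lower semicontinuity of fractional variational integrals: Arbitrary sets, all exponents and signed integrands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kreisbeck and Sch\"onberger studied non-negative integral functionals of $p$-growth, $1<p<\infty$, that depend on the Riesz fractional gradient, with values prescribed outside a bounded open set. They found that weak lower semicontinuity is equivalent to quasiconvexity of the integrand inside that set. We determine how far this principle extends. We prove it for every $p\in[1,\infty]$ and every open set, possibly unbounded and with a boundary of positive measure, and we find its correct form for every measurable set. A relaxation formula for Carath\'eodory integrands holds in the same generality. The main tool is that fractional gradients are compact in measure on any set where the functions are prescribed.

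The sign condition can be dropped for $p\in\{1,\infty\}$, but for no other exponent. For signed integrands with a piecewise continuous principal part on a $C^1$-domain, we show that weak lower semicontinuity is equivalent to quasiconvexity together with a fractional half-space inequality. This inequality depends on the order $\alpha$: for instance, $\int_\Omega\abs{\na u}^2-\lambda\int_{\Omega^c}\abs{\na u}^2$ is weakly lower semicontinuous exactly when $\lambda\le\tan^2(\pi\alpha/2)$.
\end{abstract}

\maketitle

\section{Introduction}

The direct method yields minimizers of a coercive functional once the functional is known to be weakly lower semicontinuous. One therefore wants to read off this property from the integrand. For the classical integrals
\[
v\mapsto\int_\Omega f(x,v,\nabla v)\dx,\qquad v\in W^{1,p}(\Omega;\R^m),
\]
with $f\ge0$ of $p$-growth, the criterion is quasiconvexity, in the whole range $p\in[1,\infty]$, see \cite{Mor,AF,Dac}. If $f$ can be as negative as $-\abs{A}^p$, then concentrations of the gradients matter as well. For integrands $f(x,A)$ that are suitably continuous in $x$, they are harmless under a Dirichlet condition \cite{Mey}. With free boundary values they lead to a second condition \cite{Kro}, which is related to the quasiconvexity at the boundary of Ball \& Marsden \cite{BM}. We refer to \cite{BK} for a survey.

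This paper concerns the fractional counterpart of these results. For $\alpha\in(0,1)$, let $\na$ be the Riesz fractional gradient \cite{SS,Sil,CS}, and let $\Sp(\R^n;\R^m)$ be the space of all $u\in L^p$ with $\na u\in L^p$. Given a measurable set $\Omega\subset\R^n$ and $g\in\Sp(\R^n;\R^m)$, we consider
\begin{equation}\label{eq:F}
\F(u)=\int_{\R^n}f(x,u,\na u)\dx\quad\text{on}\quad\Spgm=\{u\in\Sp(\R^n;\R^m):u=g\text{ a.e.~in }\Omega^c\}.
\end{equation}
Here $f:\R^n\times\R^m\times\Rmn\to\R$ is always a Carath\'eodory function. We say that it has \emph{$p$-growth} if
\begin{equation}\label{eq:growth}
\begin{aligned}
&\abs{f(x,z,A)}\le a(x)+C(\abs z^p+\abs A^p)\ \text{ with }a\in L^1(\R^n),&&\text{when }p<\infty,\\
&\sup\nolimits_{\abs z+\abs A\le R}\abs{f(\cdot,z,A)}\in L^1(\R^n)\ \text{ for all }R>0,&&\text{when }p=\infty.
\end{aligned}
\end{equation}
Lower semicontinuity is meant in the sequential sense, and for $p=\infty$ weak convergence stands for weak$^*$ convergence.

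Convexity \cite{SS} and polyconvexity \cite{BCM} were the first known sufficient conditions for the weak lower semicontinuity of $\F$. Kreisbeck \& Sch\"onberger \cite[Theorem~1.1]{KS} then characterized it by the quasiconvexity of $f(x,z,\cdot)$ for $x\in\Omega$, assuming that
\begin{center}
$1<p<\infty$,\qquad $\Omega$ is open and bounded,\qquad $f\ge0$.
\end{center}
They also computed the relaxation for coercive integrands $f=f(A)$. Their proof translates fractional gradients into classical ones inside $\Omega$, and uses that fractional gradients converge strongly at a positive distance from $\Omega$. Neither step applies on $\partial\Omega$, so the sufficiency argument also needs $\abs{\partial\Omega}=0$.

The method has since been carried over to gradients with a finite horizon \cite{CKS} and to $H$- and $\Gamma$-convergence \cite{BBCEJW,BCCMP}, where compactness is again used away from $\overline\Omega$. For $p=1$, Sch\"onberger \cite{Sch} treated the related problem of weak$^*$ convergence in the space of bounded fractional variation, on bounded domains and for integrands $f(x,A)$ with a recession function.
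\medskip

We ask which of the three assumptions above are needed. Our first result removes the restrictions on $p$ and $\Omega$. Let $\Of\subset\Omega$ be the smallest set, up to null sets, outside of which all functions in $\Spo(\Omega)$ vanish. We call it the \emph{free region}. For $1<p<\infty$ we replace $f\ge0$ by the weaker requirement that for every $\eps>0$ there is $a_\eps\in L^1(\R^n)$ with
\begin{equation}\label{eq:lower}
f(x,z,A)\ge-a_\eps(x)-\eps(\abs z^p+\abs A^p).
\end{equation}

\begin{theorem}[Characterization on arbitrary sets]\label{th:main}
Let $\alpha\in(0,1)$, $p\in[1,\infty]$, $\Omega\subset\R^n$ measurable and $g\in\Sp(\R^n;\R^m)$. Let $f$ have $p$-growth, and assume \eqref{eq:lower} if $1<p<\infty$. Then $\F$ is weakly lower semicontinuous on $\Spgm$ if and only if $f(x,z,\cdot)$ is quasiconvex for a.e.~$x\in\Of$ and all $z\in\R^m$. If $\Omega$ is open, then $\Of=\Omega$.
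\end{theorem}

In particular, nothing is required on the boundary of an open set, even if it has positive measure. For sets that are not open, the free region can depend on $\alpha$ and $p$, see Remark~\ref{rem:free}.

The sufficiency rests on Theorem~\ref{th:locality}: if $u_j\weakto0$ in $\Sp(\R^n)$ and all $u_j$ vanish on a measurable set $E$, then $\na u_j\to0$ locally in measure on $E$. Since $E$ may have no interior points, cut-off functions are of no use here. We estimate an integral of Marcinkiewicz type instead. For the necessity, we multiply periodic oscillations with arbitrary elements of $\Spo(\Omega)$.
\medskip

It is natural to expect that \eqref{eq:lower} can be dropped too, at least for regular data, because the complementary values act as a Dirichlet condition. This is false for every $p\in(1,\infty)$. A sequence that concentrates at $\partial\Omega$ can place a fixed fraction of its fractional gradient in $\Omega^c$, and then the two sides of the boundary compete.

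To state the correct criterion, we call a Carath\'eodory function $h:\R^n\times\Rmn\to\R$ \emph{$p$-Lipschitz} if
\[
h(x,0)=0\quad\text{and}\quad\abs{h(x,A)-h(x,B)}\le C(1+\abs A+\abs B)^{p-1}\abs{A-B}.
\]
Such an $h$ is a \emph{principal part} of $f$ if for every $\eps>0$ there are $a_\eps\in L^1_{loc}(\R^n)$ and $C_\eps>0$ with
\begin{equation}\label{eq:principal}
\abs{f(x,z,A)-h(x,A)}\le a_\eps(x)+C_\eps\abs z^p+\eps\abs A^p.
\end{equation}
We consider principal parts $h=\one_\Omega\fin+\one_{\Omega^c}\fout$, where $\fin,\fout$ are $p$-Lipschitz and satisfy
\begin{equation}\label{eq:modulus}
\abs{\fin(x,A)-\fin(y,A)}+\abs{\fout(x,A)-\fout(y,A)}\le\omega(\abs{x-y})(1+\abs A^p)
\end{equation}
for all $x,y,A$, with a non-decreasing function $\omega$ such that $\omega(0+)=0$. Jumps across $\partial\Omega$ are typical of the fractional setting. They arise through relaxation, and whenever one integrates over $\Omega$ only.

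\begin{theorem}[Characterization for signed integrands]\label{th:signed}
Let $\alpha\in(0,1)$, $p\in(1,\infty)$, $\Omega\subset\R^n$ open and bounded, and $g\in\Sp(\R^n;\R^m)$. Let $f$ have $p$-growth and a principal part $\one_\Omega\fin+\one_{\Omega^c}\fout$ as above.
\begin{itemize}
\item[$(i)$] Suppose that $\fout(x_0,\cdot)\ge\fin(x_0,\cdot)$ for all $x_0\in\partial\Omega$. Then $\F$ is weakly lower semicontinuous on $\Spgm$ if and only if
\begin{equation}\label{eq:qcOmega}
f(x,z,\cdot)\text{ is quasiconvex for a.e.~}x\in\Omega\text{ and all }z\in\R^m.
\end{equation}
\item[$(ii)$] Suppose that $\Omega$ is of class $C^1$, with outer normal $\nu$. Then $\F$ is weakly lower semicontinuous on $\Spgm$ if and only if \eqref{eq:qcOmega} holds and, for every $x_0\in\partial\Omega$ and $\eps>0$, there is $C_\eps\ge0$ such that
\begin{equation}\label{eq:half}
\int_H\fin(x_0,\na\phi)\dy+\int_{H^c}\fout(x_0,\na\phi)\dy\ge-\eps\norm{\na\phi}_p^p-C_\eps
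\end{equation}
for all $\phi\in C_c^\infty(H\cap B(0,1);\R^m)$, where $H=\{y:y\cdot\nu(x_0)<0\}$.
\end{itemize}
\end{theorem}

If $\fin(x_0,\cdot)$ and $\fout(x_0,\cdot)$ are positively $p$-homogeneous, then replacing $\phi$ by $t\phi$ with $t\to\infty$ and rescaling turns \eqref{eq:half} into
\begin{equation}\label{eq:halfhom}
\int_H\fin(x_0,\na\phi)\dy+\int_{H^c}\fout(x_0,\na\phi)\dy\ge0\qquad\text{for all }\phi\in C_c^\infty(H;\R^m).
\end{equation}
The form of \eqref{eq:half}, and the strategy of separating oscillations from concentrations, are modeled on Kr\"omer's work \cite{Kro} on classical gradients with free boundary values. In contrast to the $\alpha$-quasiconvexity of \cite{KS}, which is equivalent to quasiconvexity, the half-space condition does depend on $\alpha$. We evaluate it exactly in the quadratic model case.

\begin{corollary}[A sharp threshold]\label{cor:threshold}
Let $\Omega\subset\R^n$ be a non-empty bounded open set of class $C^1$, $g\in S^{\alpha,2}(\R^n;\R^m)$ and $\lambda\in\R$. The functional
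\[
u\mapsto\int_\Omega\abs{\na u}^2\dx-\lambda\int_{\Omega^c}\abs{\na u}^2\dx
\]
is weakly lower semicontinuous on $S^{\alpha,2}_g(\Omega;\R^m)$ if and only if $\lambda\le\tan^2(\pi\alpha/2)$.
\end{corollary}

For arbitrary bounded open sets and principal parts that are only measurable in $x$, Proposition~\ref{prop:reduction} still gives a necessary and sufficient condition, though a less explicit one. When \eqref{eq:lower} fails, we do not treat unbounded sets or principal parts that depend on $z$.
\medskip

Our last result extends the relaxation formula of \cite[Theorem~1.2]{KS} to the setting of Theorem~\ref{th:main}. The integrand may depend on $x$ and $z$, and it need not be coercive.

\begin{theorem}[Relaxation formula]\label{th:relax}
Under the assumptions of Theorem~\ref{th:main}, every $u\in\Spgm$ satisfies
\begin{align*}
\Frel(u)&:=\inf\Bigl\{\liminf_{j\to\infty}\F(u_j):u_j\weakto u\text{ in }\Spgm\Bigr\}\\
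&\phantom{:}=\int_{\Of}f^{\qc}(x,u,\na u)\dx+\int_{\Of^c}f(x,u,\na u)\dx,
\end{align*}
where $f^{\qc}$, with values in $[-\infty,\infty)$, is the quasiconvex envelope of $f$ in its last variable.
\end{theorem}

Section~\ref{sec:prelim} collects known tools and introduces the free region. Compactness in measure is established in Section~\ref{sec:zero}, and Theorem~\ref{th:main} follows in Section~\ref{sec:lsc}. Section~\ref{sec:signed} contains the proofs of Theorem~\ref{th:signed} and Corollary~\ref{cor:threshold}, and Section~\ref{sec:relax} that of Theorem~\ref{th:relax}.

\section{Preliminaries and technical tools}\label{sec:prelim}

\subsection{Notation}
We fix $\alpha\in(0,1)$ and $Q=(0,1)^n$. The norm of $L^p(\R^n)$ is $\norm\cdot_p$, the dual exponent is $p'$, and $\Lip_b(\R^n)$ is the space of bounded Lipschitz functions. Statements on scalar functions are applied componentwise to vector fields. Inequalities for integrands hold for a.e.~$x$ and all values of the other variables. We use the Fourier transform $\hat u(\xi)=\int e^{-ix\cdot\xi}u\dx$.

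A bounded sequence in $L^1$ is called \emph{equi-integrable} if it is uniformly integrable and its integrals over $B(0,R)^c$ tend to zero uniformly in absolute value as $R\to\infty$. By Vitali's theorem, such a sequence tends to zero in $L^1$ if it does so locally in measure.

\subsection{Fractional calculus}
Let $k_\alpha(y)=\mu_{n,\alpha}\,y\abs y^{-n-\alpha-1}$ with $\mu_{n,\alpha}=2^\alpha\pi^{-n/2}\Gamma(\frac{n+\alpha+1}2)/\Gamma(\frac{1-\alpha}2)$. For $\phi\in\Lip_b(\R^n)$ one sets
\[
\na\phi(x)=\int_{\R^n}(\phi(y)-\phi(x))\,k_\alpha(y-x)\dy.
\]
This operator is $\alpha$-homogeneous under dilations and has the symbol $i\xi\abs\xi^{\alpha-1}$. On $C_c^\infty(\R^n)$ it equals $\nabla I_{1-\alpha}$, where $I_{1-\alpha}$ is the Riesz potential. For $u\in L^p(\R^n)$, it is defined through
\[
\int_{\R^n}\na u\,\phi\dx=-\int_{\R^n}u\,\na\phi\dx\qquad\text{for all }\phi\in C_c^\infty(\R^n),
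\]
which is consistent with the first formula. The space $\Sp(\R^n)$ carries the norm $\norm u_p+\norm{\na u}_p$, and $u_j\weakto u$ means that $u_j\weakto u$ and $\na u_j\weakto\na u$ in $L^p$. We use the following known facts.

\begin{proposition}\label{prop:known}
Let $p\in[1,\infty]$.
\begin{itemize}
\item[$(i)$] If $p<\infty$, then $C_c^\infty(\R^n)$ is dense in $\Sp(\R^n)$. If $1<p<\infty$, then $\Sp(\R^n)$ is the Bessel potential space $H^{\alpha,p}(\R^n)$, with equivalent norms, and it embeds compactly into $L^p(B)$ for every ball $B$.
\item[$(ii)$] If $\chi\in\Lip_b(\R^n)$ and $u\in\Sp(\R^n)$, then $\chi u\in\Sp(\R^n)$ and
\begin{equation}\label{eq:leibniz}
\na(\chi u)(x)-\chi(x)\na u(x)=\int_{\R^n}u(y)(\chi(y)-\chi(x))\,k_\alpha(y-x)\dy.
\end{equation}
The $L^p$-norm of this expression is at most $C(\chi)\norm u_p$.
\item[$(iii)$] For $u\in\Sp(\R^n)$ there is $v\in W^{1,p}_{loc}(\R^n)$ with $\nabla v=\na u$. For $v\in W^{1,p}(\R^n)$, the function $u=\dac v$ satisfies $\na u=\nabla v$ and $\norm u_p\le C\norm v_p^\alpha\norm{\nabla v}_p^{1-\alpha}$.
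\item[$(iv)$] There is a kernel $k_{-\alpha}(y)=c_{n,\alpha}\,y\abs y^{-n+\alpha-1}$ such that $u=k_{-\alpha}*\na u$ a.e.~for all $u\in S^{\alpha,1}(\R^n)$, where the convolution involves the scalar product.
\end{itemize}
\end{proposition}

For $(i)$ see \cite[Theorem~2.7]{KS} and \cite{SS}. Parts $(ii)$ and $(iii)$ are \cite[Lemma~2.11 and Proposition~3.1]{KS}; the exponents in the last estimate result from integrating $\norm{v(\cdot+y)-v}_p\le\min\{2\norm v_p,\abs y\norm{\nabla v}_p\}$ against $\abs y^{-n-1+\alpha}$. Part $(iv)$ is proven for test functions in \cite{SS,CS}, and extends by density because $k_{-\alpha}\in L^1+L^\infty$.

\begin{lemma}\label{le:basic}
Let $p\in[1,\infty]$ and $u\in\Sp(\R^n)$.
\begin{itemize}
\item[$(i)$] For $\chi\in C_c^\infty(\R^n)$,
\[
\norm{\na(\chi u)-\chi\na u}_1\le C(\chi)\int_{\R^n}\abs{u(y)}(1+\abs y)^{-n-\alpha}\dy.
\]
In particular, $u\mapsto\chi u$ is bounded from $\Sp(\R^n)$ to $S^{\alpha,1}(\R^n)$.
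\item[$(ii)$] If $u_j\weakto u$ in $\Sp(\R^n)$, then $u_j\to u$ in $L^1_{loc}(\R^n)$.
\item[$(iii)$] For a.e.~$x\in\R^n$,
\begin{equation}\label{eq:pointwise}
\abs{\na u(x)}\le C\int_{\R^n}\frac{\abs{u(y)}}{\abs{x-y}^{n+\alpha}}\dy\in[0,\infty].
\end{equation}
\item[$(iv)$] If $1<p<\infty$ and $u$ vanishes outside a ball of radius $r$, then
\begin{equation}\label{eq:poincare}
\norm u_p\le Cr^\alpha\norm{\na u}_p\qquad\text{and}\qquad\norm{\na u}_1\le Cr^{n/p'}\norm{\na u}_p.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$, integrate \eqref{eq:leibniz} and use $\int\abs{\chi(y)-\chi(x)}\abs{x-y}^{-n-\alpha}\dx\le C(\chi)(1+\abs y)^{-n-\alpha}$.

For $(ii)$, note that $\norm{k_{-\alpha}(\cdot+y)-k_{-\alpha}}_1=C\abs y^\alpha$. By $(i)$, Proposition~\ref{prop:known}\,$(iv)$ and the Kolmogorov--Riesz theorem, $(\chi u_j)_j$ is precompact in $L^1$ for each $\chi\in C_c^\infty(\R^n)$.

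For $(iii)$, let $\rho_\eps$ be a standard mollifier. Then $\abs{\na\rho_\eps(y)}=\eps^{-n-\alpha}\abs{\na\rho_1(y/\eps)}\le C\abs y^{-n-\alpha}$. Testing with $\rho_\eps(\cdot-x)$ and letting $\eps\to0$ gives \eqref{eq:pointwise} at each Lebesgue point of $\na u$.

In $(iv)$ we may take $r=1$ by scaling. If the first inequality failed, compactness would give a compactly supported $u\ne0$ with $\na u=0$, contrary to Proposition~\ref{prop:known}\,$(iv)$. The second inequality follows from the first and $(i)$.
\end{proof}

\subsection{Complementary-value spaces and the free region}
Let $\Omega\subset\R^n$ be measurable and $p\in[1,\infty]$. Among all countable unions of sets $\{\psi\ne0\}$ with $\psi\in\Spo(\Omega)$ there is one of maximal Gaussian measure. By maximality, every element of $\Spo(\Omega)$ vanishes a.e.~outside of it.

\begin{definition}[Free region]\label{def:free}
Such a maximal union $\Of=\bigcup_{l\in\N}\{\psi_l\ne0\}$ is called the free region of $\Omega$. A bounded measurable set $D$ is \emph{admissible} if $D\subset\{\abs\psi\ge1\}$ for some $\psi\in\Spo(\Omega)$.
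\end{definition}

The free region is unique up to null sets. It is a countable disjoint union of admissible sets, and measurable subsets of admissible sets are admissible.

\begin{remark}\label{rem:free}
a) If $\Omega$ is open, then $C_c^\infty(\Omega)\subset\Spo(\Omega)$, and so $\Of=\Omega$.

b) If $\alpha p>n$, the elements of $\Sp(\R^n)$ are continuous. Hence $\Of$ is the open set of all $x$ such that $\abs{B(x,r)\setminus\Omega}=0$ for some $r>0$.

c) If $\alpha p<n$, a compact nowhere dense set can have a free region of positive measure, by a familiar construction from potential theory. Let $(x_l)_l$ be dense in $\R^n$ and let $\eta\in C_c^\infty(\R^n)$ equal $1$ on $B(0,1)$. Set $\zeta_0=\eta$ and $\zeta_l=\zeta_{l-1}\bigl(1-\eta((\cdot-x_l)/r_l)\bigr)$. For $r\le1$, the $\Sp$-norm of $\eta(\cdot/r)$ is at most $Cr^{n/p-\alpha}$. If the radii $r_l$ are successively chosen small enough, then $(\zeta_l)_l$ converges in $\Sp(\R^n)$ to a non-zero function. It vanishes outside $\Omega=\operatorname{supp}\eta\setminus\bigcup_lB(x_l,r_l)$. Thus $\abs{\Of}>0$, while $\Omega_{\beta,q}=\emptyset$ for $\beta q>n$ by b).
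\end{remark}

\subsection{Quasiconvexity and Young measures}\label{sec:young}
For a continuous $h:\Rmn\to\R$ we set
\[
h^{\qc}(A)=\inf_{\phi\in C_c^\infty(Q;\R^m)}\int_Qh(A+\nabla\phi)\dy.
\]
Then $h$ is quasiconvex exactly when $h=h^{\qc}$. If $h$ is bounded below, $h^{\qc}$ is the largest quasiconvex function below $h$, see \cite[Theorem~6.9]{Dac}. We fix a sequence $(\phi_i)_i$, with $\phi_1=0$, that is dense in $C_c^\infty(Q;\R^m)$ for the $C^1$-norm. The infimum can be restricted to it.

A bounded sequence $(V_j)_j$ in $L^p(\R^n;\Rmn)$ generates, along a subsequence, a Young measure $\{\mu_x\}_x$. Suppose that $u_j\to u$ locally in measure and that the negative parts of $f(\cdot,u_j,V_j)$ are equi-integrable on a ball $B$. Then, by \cite[Chapter~8]{FL},
\begin{equation}\label{eq:fundamental}
\liminf_{j\to\infty}\int_Bf(x,u_j,V_j)\dx\ge\int_B\int_{\Rmn}f(x,u,A)\,d\mu_x(A)\dx.
\end{equation}

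Now suppose that $V_j=\nabla v_j$ on $B$, with $v_j\weakto v$ in $W^{1,p}(B;\R^m)$ and $p\in[1,\infty]$. By \cite{KP1,KP2}, see also \cite{Kri}, Jensen's inequality $\int h\,d\mu_x\ge h(\nabla v(x))$ holds a.e.~for every quasiconvex $h$ with $-C\le h\le C(1+\abs\cdot^p)$, where no upper bound is needed if $p=\infty$. For fixed $C$ these functions form a separable set under locally uniform convergence. By dominated convergence, the exceptional null set can thus be chosen independently of $h$. Applying this to $\max\{h,-l\}^{\qc}$ and letting $l\to\infty$, we find that for a.e.~$x\in B$,
\begin{equation}\label{eq:jensen}
\int_{\Rmn}h\,d\mu_x\ge h^{\qc}(\nabla v(x))
\end{equation}
for all continuous $h$ with $\abs h\le C(1+\abs\cdot^p)$ for some $C$ (all continuous $h$ if $p=\infty$).

Finally, we need an elementary property of Carath\'eodory functions. If $(Z_j)_j$ is bounded in $L^1_{loc}$ and $Z_j'-Z_j\to0$ locally in measure, then
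\begin{equation}\label{eq:measure}
f(\cdot,Z_j')-f(\cdot,Z_j)\to0\quad\text{locally in measure.}
\end{equation}
This follows from Chebyshev's inequality and the uniform continuity of $f(x,\cdot)$ on compact sets for a.e.~$x$.

\section{Fractional gradients on zero sets}\label{sec:zero}

A classical gradient vanishes a.e.~on the zero set of the function. This is false for fractional gradients, but it is true asymptotically.

\begin{theorem}[Compactness in measure]\label{th:locality}
Let $p\in[1,\infty]$ and let $E\subset\R^n$ be measurable. Let $(u_j)_j$ be bounded in $\Sp(\R^n)$, with $u_j=0$ a.e.~in $E$ and $u_j\to0$ in $L^1_{loc}(\R^n)$. Then $\na u_j\to0$ locally in measure on $E$.
\end{theorem}

In this section we fix $q\in(1,\frac n{n-\alpha})$. For $u\in S^{\alpha,1}(\R^n)$, we write $G_u$ for the Hardy--Littlewood maximal function of $\abs{\na u}$. The first step is a standard potential estimate, obtained by splitting the integral as in \cite{Hed}.

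\begin{lemma}\label{le:oscillation}
Let $u\in S^{\alpha,1}(\R^n)$. For a.e.~$x\in\R^n$ and all $r>0$,
\begin{equation}\label{eq:osc}
\int_{B(x,r)}\abs{u(y)-u(x)}^q\dy\le Cr^{n+\alpha q}G_u(x)^q.
\end{equation}
\end{lemma}

\begin{proof}
Take $x$ with $G_u(x)<\infty$ and $u(x)=k_{-\alpha}*\na u(x)$. Let $V_1=\one_{B(x,2r)}\na u$ and $V_2=\na u-V_1$. Summation over dyadic annuli gives $\abs{k_{-\alpha}*V_1(x)}\le Cr^\alpha G_u(x)$. By Young's inequality and the choice of $q$,
\[
\norm{k_{-\alpha}*V_1}_{L^q(B(x,r))}\le\norm{k_{-\alpha}}_{L^q(B(0,3r))}\norm{V_1}_1\le Cr^{\alpha+n/q}G_u(x).
\]
For $y\in B(x,r)$, the mean value theorem and $\alpha<1$ give
\[
\abs{k_{-\alpha}*V_2(y)-k_{-\alpha}*V_2(x)}\le Cr\int_{B(x,2r)^c}\frac{\abs{\na u(z)}}{\abs{z-x}^{n+1-\alpha}}\,dz\le Cr^\alpha G_u(x).
\]
These three bounds imply \eqref{eq:osc}.
\end{proof}

The next estimate adapts the classical argument for the Marcinkiewicz integral \cite[Chapter~I, \S2.3]{Ste}. Since $q>1$, we gain a factor that is small uniformly in $u$. We write $E_\delta=E+B(0,\delta)$.

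\begin{proposition}\label{prop:marcinkiewicz}
Let $E$ be compact and let $u\in S^{\alpha,1}(\R^n)$ vanish a.e.~in $E$. For all $\lambda>0$ and $\delta\in(0,1)$,
\[
\int_{E\cap\{G_u\le\lambda\}}\abs{\na u}\dx\le C\delta^{-\alpha}\norm u_1+C\lambda\abs{E_2}^{1/q}\abs{E_\delta\setminus E}^{1/q'},
\]
where $C=C(n,\alpha,q)$.
\end{proposition}

\begin{proof}
By inner regularity, it is enough to bound the integral over a non-empty compact set $F\subset E\cap\{G_u\le\lambda\}$ such that $u(x)=0$ and \eqref{eq:osc} hold at every $x\in F$. Let $d=\operatorname{dist}(\cdot,F)$ and $U=\{0<d<\delta\}\subset E_\delta$. For $y\notin F$ we have $\int_F\abs{x-y}^{-n-\alpha}\dx\le Cd(y)^{-\alpha}$. As $u=0$ a.e.~in $E$, it follows from \eqref{eq:pointwise} and H\"older's inequality that
\[
\int_F\abs{\na u}\dx\le C\int_{E^c}\frac{\abs u}{d^\alpha}\dy\le C\delta^{-\alpha}\norm u_1+C\abs{E_\delta\setminus E}^{1/q'}\Bigl(\int_U\frac{\abs u^q}{d^{\alpha q}}\dy\Bigr)^{1/q}.
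\]
Vitali's covering lemma provides countably many $y_i\in U$ such that, with $d_i=d(y_i)$, the balls $B(y_i,d_i/10)\subset E_2$ are disjoint and the balls $B_i=B(y_i,d_i/2)$ cover $U$. On $B_i$ we have $d\ge d_i/2$. Moreover, $B_i\subset B(x_i,2d_i)$ for a point $x_i\in F$ closest to $y_i$. Using \eqref{eq:osc} at $x_i$, we get
\[
\int_U\frac{\abs u^q}{d^{\alpha q}}\dy\le C\sum_id_i^{-\alpha q}\int_{B(x_i,2d_i)}\abs u^q\dy\le C\lambda^q\sum_id_i^n\le C\lambda^q\abs{E_2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:locality}]
By inner regularity we may assume that $E$ is compact. Let $\chi\in C_c^\infty(\R^n)$ equal $1$ on $E$. By Lemma~\ref{le:basic}\,$(i)$, the sequence $(\chi u_j)_j$ is bounded in $S^{\alpha,1}(\R^n)$ and $\na(\chi u_j)-\chi\na u_j\to0$ in $L^1$. Replacing $u_j$ by $\chi u_j$, we may thus assume that $p=1$ and $\norm{u_j}_1\to0$. For $t>0$, the weak-type bound for the maximal function and Proposition~\ref{prop:marcinkiewicz} yield
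\[
\limsup_{j\to\infty}\abs{E\cap\{\abs{\na u_j}>t\}}\le\frac C\lambda\sup_j\norm{\na u_j}_1+\frac{C\lambda}t\abs{E_2}^{1/q}\abs{E_\delta\setminus E}^{1/q'}.
\]
Since $E$ is compact, $\abs{E_\delta\setminus E}\to0$ as $\delta\to0$. Let first $\delta\to0$ and then $\lambda\to\infty$.
\end{proof}

\begin{remark}\label{rem:optimal}
It follows that $\na u_j\to0$ in $L^r(E\cap B)$ for all $r\in[1,p)$ and all balls $B$. This fails for $r=p$. Indeed, let $H=\{x\cdot\nu<0\}$ and let $\phi\in C_c^\infty(H)$ be non-negative and non-zero. Then $\nu\cdot\na\phi<0$ on $H^c$, so $u_j=j^{n/p-\alpha}\phi(j\,\cdot)$ is a counterexample with $E=H^c$.
\end{remark}

\section{Characterization of weak lower semicontinuity}\label{sec:lsc}

In this section $p\in[1,\infty]$, $\Omega$ is measurable, $g\in\Sp(\R^n;\R^m)$, and $f$ has $p$-growth. Theorem~\ref{th:main} is the combination of Theorems~\ref{th:sufficient} and~\ref{th:necessary} with Remark~\ref{rem:free}\,a).

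\begin{theorem}[Lower bound]\label{th:sufficient}
Let $u_j\weakto u$ in $\Spgm$, and suppose that the negative parts of $f(\cdot,u_j,\na u_j)$ are equi-integrable. Then
\[
\liminf_{j\to\infty}\F(u_j)\ge\int_{\Of}f^{\qc}(x,u,\na u)\dx+\int_{\Of^c}f(x,u,\na u)\dx.
\]
The equi-integrability is automatic if $p\in\{1,\infty\}$ or if \eqref{eq:lower} holds.
\end{theorem}

\begin{proof}
The last claim follows from \eqref{eq:growth} if $p=\infty$, and from \eqref{eq:growth} and the Dunford--Pettis theorem if $p=1$. Under \eqref{eq:lower}, the integral of the negative part over any set $D$ is at most $\int_D\abs{a_\eps}\dx+C\eps$, which also implies it.

Pass to a subsequence that realizes the lower limit and along which $(\na u_j)_j$ generates a Young measure $\{\mu_x\}_x$. By Lemma~\ref{le:basic}\,$(ii)$, $u_j\to u$ in $L^1_{loc}$. The functions $u_j-u$ vanish a.e.~in $\Of^c$, so Theorem~\ref{th:locality} gives $\mu_x=\delta_{\na u(x)}$ for a.e.~$x\in\Of^c$.

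On the free region we argue as in \cite{KS}. On any ball $B$, write $\na u_j=\nabla v_j$ and $\na u=\nabla v$ with functions of mean zero. Then $v_j\weakto v$ in $W^{1,p}(B;\R^m)$ by Poincar\'e's inequality, and \eqref{eq:jensen} applies to $h=f(x,u(x),\cdot)$. Altogether, for a.e.~$x\in\R^n$,
\[
\int_{\Rmn}f(x,u,A)\,d\mu_x(A)\ge\tilde f(x):=\one_{\Of}f^{\qc}(x,u,\na u)+\one_{\Of^c}f(x,u,\na u).
\]
By \eqref{eq:fundamental},
\[
\liminf_{j\to\infty}\F(u_j)\ge\int_{B(0,R)}\tilde f\dx-\sup_j\int_{B(0,R)^c}f^-(x,u_j,\na u_j)\dx.
\]
Since $\tilde f\le f(\cdot,u,\na u)\in L^1(\R^n)$, we can let $R\to\infty$.
\end{proof}

For the converse we need oscillations inside a set that may contain no ball. We use test functions of two-scale form, as is customary in homogenization; see \cite{Dou} for fractional gradients.

\begin{lemma}\label{le:twoscale}
Let $u\in\Spgm$, $\zeta_1,\dots,\zeta_N\in\Spo(\Omega)$ and $\eta_1,\dots,\eta_N\in C_c^\infty(Q;\R^m)$. Then there is a sequence $u_j\weakto u$ in $\Spgm$ with
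\begin{equation}\label{eq:twoscale}
\lim_{j\to\infty}\F(u_j)=\int_{\R^n}\int_Qf\Bigl(x,u(x),\na u(x)+\sum_{i=1}^N\zeta_i(x)\nabla\eta_i(y)\Bigr)\dy\dx.
\end{equation}
\end{lemma}

\begin{proof}
Extend $\eta_i$ periodically. The function $\theta_i=\dac\eta_i$ is smooth and periodic, and $\na\theta_i=\nabla\eta_i$. Set
\[
u_j=u+j^{-\alpha}\sum_i\zeta_i\,\theta_i(j\,\cdot)\in\Spgm,\qquad R_j=\na u_j-\na u-\sum_i\zeta_i\nabla\eta_i(j\,\cdot).
\]
Clearly $u_j\to u$ in $L^p$. Apply \eqref{eq:leibniz} with $\chi=j^{-\alpha}\theta_i(j\,\cdot)$, whose fractional gradient is $\nabla\eta_i(j\,\cdot)$. After a change of variables, this gives
\[
\abs{R_j(x)}\le C\sum_i\Bigl(j^{-\alpha}\abs{\na\zeta_i(x)}+\int_{\R^n}\abs{\zeta_i(x+y/j)-\zeta_i(x)}\frac{\min\{1,\abs y\}}{\abs y^{n+\alpha}}\dy\Bigr).
\]
The weight in the integral is integrable. By Minkowski's inequality and the continuity of translations, $R_j\to0$ in $L^p$ if $p<\infty$. If $p=\infty$, then $(R_j)_j$ is bounded in $L^\infty$ and tends to zero in $L^1_{loc}$. As $\nabla\eta_i(j\,\cdot)$ tends to zero weakly$^*$ in $L^\infty$, we obtain $u_j\weakto u$ in all cases.

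Let $F(x,y)$ be the integrand in \eqref{eq:twoscale}. It is continuous and periodic in $y$, and $\sup_y\abs{F(\cdot,y)}\in L^1(\R^n)$. The Riemann--Lebesgue lemma therefore shows that $\int F(x,jx)\dx$ converges to the right-hand side of \eqref{eq:twoscale}. The differences $f(x,u_j,\na u_j)-F(x,jx)$ are equi-integrable by \eqref{eq:growth} and tend to zero locally in measure by \eqref{eq:measure}. Hence they tend to zero in $L^1(\R^n)$.
\end{proof}

With the sequence $(\phi_i)_i$ from Section~\ref{sec:young}, we define the Carath\'eodory functions
\[
e_i(x,z,A)=f(x,z,A)-\int_Qf(x,z,A+\nabla\phi_i)\dy.
\]
They satisfy $e_1=0$ and $\sup_ie_i=f-f^{\qc}$.

\begin{lemma}\label{le:upper}
Let $u\in\Spgm$, let $D_1,\dots,D_N$ be disjoint admissible sets, and let $i_1,\dots,i_N\in\N$. Then
\[
\Frel(u)\le\F(u)-\sum_{l=1}^N\int_{D_l}e_{i_l}(x,u,\na u)\dx.
\]
\end{lemma}

\begin{proof}
Choose $\zeta_l\in\Spo(\Omega)$ with $\abs{\zeta_l}\ge1$ on $D_l$. With a standard mollifier $\rho_\eps$, the functions $\zeta_l^\eps=\bigl(\rho_\eps*(\one_{D_l}/\zeta_l)\bigr)\zeta_l$ lie in $\Spo(\Omega)$. They satisfy $\abs{\zeta_l^\eps}\le\abs{\zeta_l}$ and converge a.e.~to $\one_{D_l}$ as $\eps\to0$. By Lemma~\ref{le:twoscale}, $\Frel(u)$ is at most the right-hand side of \eqref{eq:twoscale} formed with $\zeta_l^\eps$ and $\phi_{i_l}$. The claim follows by dominated convergence.
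\end{proof}

\begin{theorem}[Necessity of quasiconvexity]\label{th:necessary}
If $\F$ is weakly lower semicontinuous on $\Spgm$, then $f(x,z,\cdot)$ is quasiconvex for a.e.~$x\in\Of$ and all $z\in\R^m$.
\end{theorem}

\begin{proof}
Fix $i\in\N$. As $\Frel=\F$, Lemma~\ref{le:upper} gives $\int_De_i(x,u,\na u)\dx\le0$ for all admissible $D$. Hence $e_i(\cdot,u,\na u)\le0$ a.e.~in $\Of$, for each $u\in\Spgm$. In other words, the functional associated with the non-negative integrand
\[
d(x,z,A)=\one_{\Of}(x)\,e^{-\abs x^2}\min\{1,e_i^+(x,z,A)\}
\]
vanishes identically on $\Spgm$.

Since $d$ has $p$-growth, Lemma~\ref{le:twoscale} applies to it. Let $\psi_l$ be as in Definition~\ref{def:free}, $z\in\mathbb Q^m$ and $A\in\mathbb Q^{m\times n}$. We use the lemma with $N=1$, $u=g+\psi_lz$, $\zeta_1=\psi_l$, and a function $\eta_1$ whose gradient equals $A$ on a subcube of $Q$. This yields
\[
d\bigl(x,\,g(x)+\psi_l(x)z,\,\na g(x)+z\otimes\na\psi_l(x)+\psi_l(x)A\bigr)=0
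\]
for all $l,z,A$ and all $x$ outside a single null set. If $\psi_l(x)\ne0$, then these arguments are dense in $\R^m\times\Rmn$ as $z$ and $A$ vary. By continuity, $e_i(x,\cdot,\cdot)\le0$ for a.e.~$x\in\Of$. Taking the supremum over $i$ shows that $f(x,\cdot,\cdot)=f^{\qc}(x,\cdot,\cdot)$ for a.e.~$x\in\Of$.
\end{proof}

\section{Signed integrands and the half-space condition}\label{sec:signed}

In this section $1<p<\infty$, $\Omega$ is open and bounded, and $f$ has $p$-growth. For a $p$-Lipschitz integrand $h$ and $V\in L^1\cap L^p(\R^n;\Rmn)$ we write $\I_h(V)=\int_{\R^n}h(x,V)\dx$. By H\"older's inequality,
\begin{equation}\label{eq:lip}
\abs{\I_h(V)-\I_h(W)}\le C\norm{V-W}_1+C(\norm V_p+\norm W_p)^{p-1}\norm{V-W}_p.
\end{equation}

\subsection{Reduction to concentrations}

\begin{definition}[Concentration and stability]
A bounded sequence $(w_j)_j$ in $\Sp(\R^n;\R^m)$ is \emph{concentrating} if all $w_j$ vanish outside a common compact set $K$ and $\norm{\na w_j}_1\to0$. A $p$-Lipschitz integrand $h$ is \emph{stable} on an open set $U$ if
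\[
\liminf_{j\to\infty}\I_h(\na w_j)\ge0\quad\text{for every concentrating sequence in }\Spo(U;\R^m).
\]
\end{definition}

For a concentrating sequence, Proposition~\ref{prop:known}\,$(iv)$ gives $w_j\to0$ in $L^1$. Hence $w_j\weakto0$ in $\Sp$ and $w_j\to0$ in $L^p$. By \eqref{eq:pointwise},
\begin{equation}\label{eq:tail}
\na w_j\to0\quad\text{in $L^1$ and $L^p$ outside any neighborhood of $K$.}
\end{equation}
Since \eqref{eq:tail} uses only $\norm{w_j}_1\to0$, the condition $\norm{\na w_j}_1\to0$ can be verified by showing that $w_j\to0$ in $L^1$ and $\na w_j\to0$ locally in measure.

For $\chi\in C_c^\infty(\R^n)$, Proposition~\ref{prop:known}\,$(ii)$ shows that
\begin{equation}\label{eq:cut}
\na(\chi w_j)-\chi\na w_j\to0\quad\text{in $L^1$ and $L^p$,}
\end{equation}
so $(\chi w_j)_j$ is again concentrating. Finally, $h$ is stable on $U$ as soon as $h+\eps\abs\cdot^p$ is stable on $U$ for every $\eps>0$.

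The next lemma transfers the decomposition lemma of \cite{FMP,Kri} to complementary-value spaces.

\begin{lemma}\label{le:decomposition}
Let $u_j\weakto u$ in $\Spgm$. Along a subsequence, $u_j=v_j+w_j$, where $v_j\weakto u$ in $\Spgm$, the sequence $(\abs{\na v_j}^p)_j$ is equi-integrable, and $(w_j)_j\subset\Spo(\Omega;\R^m)$ is concentrating.
\end{lemma}

\begin{proof}
On a ball $B\Supset\Omega$, the fields $\na(u_j-u)$ are gradients and tend to zero weakly in $L^p$. By \cite[Lemma~1.2]{FMP}, there are a subsequence and $y_j\in W^{1,p}(B;\R^m)$ such that $(\abs{\nabla y_j}^p)_j$ is equi-integrable and $\nabla y_j-\na(u_j-u)\to0$ in measure on $B$. After subtracting mean values, $y_j\to0$ in $L^p(B)$.

Choose $\chi_l\in C_c^\infty(\Omega;[0,1])$ with $\chi_l\to\one_\Omega$ pointwise, and set $\zeta_{j,l}=\chi_l\dac(\chi_ly_j)\in\Spo(\Omega;\R^m)$. For fixed $l$, Proposition~\ref{prop:known}\,$(ii)$ and $(iii)$ give
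\[
\norm{\zeta_{j,l}}_p+\norm{\na\zeta_{j,l}-\chi_l^2\nabla y_j}_p\to0\quad\text{as }j\to\infty.
\]
This remains true for $l=l(j)$ if $l(j)\to\infty$ slowly enough. Then $v_j=u+\zeta_{j,l(j)}$ has the stated properties. For $w_j=u_j-v_j$ we have $w_j\to0$ in $L^p$, and $\na w_j$ differs from $\na(u_j-u)-\chi_{l(j)}^2\nabla y_j$ by a null sequence in $L^p$. The latter expression tends to zero locally in measure, on $\Omega$ by construction and on $\Omega^c$ by Theorem~\ref{th:locality}.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $h$ be any principal part of $f$. Then $\F$ is weakly lower semicontinuous on $\Spgm$ if and only if \eqref{eq:qcOmega} holds and $h$ is stable on $\Omega$.
\end{proposition}

\begin{proof}
Let $(v_j)_j$ and $(w_j)_j$ be any sequences with the properties in Lemma~\ref{le:decomposition}, and write $V_j=\na v_j$, $W_j=\na w_j$. We claim that
\begin{equation}\label{eq:split}
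\F(v_j+w_j)-\F(v_j)-\I_h(W_j)\to0.
\end{equation}
The integrand $r_j$ of this expression tends to zero locally in measure by \eqref{eq:measure}, so it suffices to show that it is equi-integrable. Note that $(v_j)_j$ and $(w_j)_j$ converge in $L^p(\R^n)$. Outside a ball $B\Supset\Omega$, the equi-integrability follows from \eqref{eq:growth} and \eqref{eq:tail}. In $B$, \eqref{eq:principal} and the $p$-Lipschitz property give
\[
\abs{r_j}\le\abs{f(x,v_j,V_j)}+a_\eps+C_\eps\abs{v_j+w_j}^p+C(1+\abs{V_j}+\abs{W_j})^{p-1}\abs{V_j}+\eps\abs{V_j+W_j}^p.
\]
The first four terms are equi-integrable on $B$, the fourth by H\"older's inequality. The last one has integral at most $C\eps$. As $\eps$ is arbitrary, \eqref{eq:split} follows.

If $\F$ is weakly lower semicontinuous, then \eqref{eq:qcOmega} holds by Theorem~\ref{th:necessary}, and \eqref{eq:split} with $v_j=g$ shows that $h$ is stable. Conversely, assume the two conditions and let $u_j\weakto u$. Pass to a subsequence realizing $\liminf_j\F(u_j)$ and decompose it by Lemma~\ref{le:decomposition}. The functions $f(\cdot,v_j,V_j)$ are equi-integrable, so Theorem~\ref{th:sufficient} gives $\liminf_j\F(v_j)\ge\F(u)$. Stability and \eqref{eq:split} complete the proof.
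\end{proof}

\subsection{Localization and flattening}

\begin{lemma}\label{le:localization}
Let $h$ be $p$-Lipschitz, and let $(w_j)_j$ be concentrating and vanish outside the compact set $K$. Let $U_1,\dots,U_N$ be an open cover of $K$, and suppose that
\[
\liminf_{j\to\infty}\I_h(\na(\chi w_j))\ge-c_i\qquad\text{for all }\chi\in C_c^\infty(U_i),\ i=1,\dots,N.
\]
Then $\liminf_j\I_h(\na w_j)\ge-\sum_ic_i$.
\end{lemma}

\begin{proof}
Let $W_j=\na w_j$ and pass to a subsequence realizing the lower limit. By \eqref{eq:tail}, we may assume that $\abs{W_j}^p\dx$ converges narrowly to a finite measure $\sigma$ carried by $K$. Given $\delta>0$, partition $K$ into Borel subsets of the $U_i$. Inner regularity then gives disjoint compact sets $K_i\subset U_i$ with $\sigma(K\setminus\bigcup_iK_i)<\delta$.

Choose $\chi_i\in C_c^\infty(U_i;[0,1])$ with disjoint supports and $\chi_i=1$ on $K_i$, and let $\chi=\sum_i\chi_i$. Since $h(x,0)=0$, we infer from \eqref{eq:lip} and \eqref{eq:cut} that
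\[
\I_h(\chi W_j)=\sum_i\I_h(\chi_iW_j)=\sum_i\I_h(\na(\chi_iw_j))+o(1).
\]
Moreover, $\lim_j\norm{(1-\chi)W_j}_p^p\le\delta$, so that $\limsup_j\abs{\I_h(W_j)-\I_h(\chi W_j)}\le C\delta^{1/p}$ by \eqref{eq:lip}. Now let $\delta\to0$.
\end{proof}

There is no chain rule for $\na$, but the following substitute is enough to flatten a $C^1$-boundary. For a unit vector $\nu$, write $x'=x-(x\cdot\nu)\nu$. A \emph{$\delta$-shear} is a map $\Phi(x)=x+\gamma(x')\nu$ with $\gamma(0)=0$ and $\Lip(\gamma)\le\delta$. It preserves Lebesgue measure, and its inverse is again a $\delta$-shear.

\begin{lemma}\label{le:shear}
There are $C,\vartheta>0$, depending only on $n,\alpha,p$, such that for all $\delta\le\frac12$, all $\delta$-shears $\Phi$ and all $w\in\Sp(\R^n)$, we have $w\circ\Phi\in\Sp(\R^n)$ and
\begin{equation}\label{eq:shear}
\norm{\na(w\circ\Phi)-(\na w)\circ\Phi}_p\le C\delta^\vartheta\norm w_{\Sp(\R^n)}.
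\end{equation}
If $(w_j)_j$ is concentrating, then so is $(w_j\circ\Phi)_j$.
\end{lemma}

\begin{proof}
Let $1<q<\infty$. Composition with $\Phi$ is bounded on $L^q$ and $W^{1,q}$, uniformly in $\Phi$, and its adjoint is composition with $\Phi^{-1}$. By duality and complex interpolation, it is uniformly bounded on $H^{s,q}$ for $\abs s\le1$. Therefore the operator $Tw=\na(w\circ\Phi)-(\na w)\circ\Phi$ is uniformly bounded as a map
\begin{equation}\label{eq:Tbounds}
H^{\alpha,q}\to L^q\qquad\text{and}\qquad H^{\alpha+s,2}\to H^{s,2}\quad\text{for }s=\pm(1-\alpha).
\end{equation}
For $w\in\Lip_b\cap W^{1,2}(\R^n)$, a change of variables gives
\[
Tw(x)=\int_{\R^n}\bigl(w(\Phi(y))-w(\Phi(x))\bigr)\bigl(k_\alpha(y-x)-k_\alpha(\Phi(y)-\Phi(x))\bigr)\dy.
\]
The second factor is bounded by $C\delta\abs{y-x}^{-n-\alpha}$, so Minkowski's inequality yields
\begin{equation}\label{eq:Tsmall}
\norm{Tw}_2\le C\delta\int_{\R^n}\frac{\min\{\norm w_2,\abs y\norm{\nabla w}_2\}}{\abs y^{n+\alpha}}\dy\le C\delta\norm w_2^{1-\alpha}\norm{\nabla w}_2^\alpha.
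\end{equation}

Let $\Pi_0$ and $\Pi_l$, $l\ge1$, be the orthogonal projections in $L^2$ onto the frequencies $\abs\xi<1$ and $2^{l-1}\le\abs\xi<2^l$. By \eqref{eq:Tsmall} and the second part of \eqref{eq:Tbounds},
\begin{align*}
\norm{\Pi_iT\Pi_lw}_2&\le C\min\{\delta,2^{-(1-\alpha)\abs{i-l}}\}\,2^{\alpha l}\norm{\Pi_lw}_2\\
&\le C\delta^{1/2}\,2^{-(1-\alpha)\abs{i-l}/2}\,2^{\alpha l}\norm{\Pi_lw}_2.
\end{align*}
Young's inequality for sequences gives $\norm{Tw}_2\le C\delta^{1/2}\norm w_{H^{\alpha,2}}$, which is \eqref{eq:shear} for $p=2$. For $p\ne2$, choose $q$ such that $p$ lies strictly between $2$ and $q$, and apply the Riesz--Thorin theorem to $T(1-\Delta)^{-\alpha/2}$, using the first part of \eqref{eq:Tbounds}.

Finally, a concentrating sequence tends to zero in $S^{\alpha,q}$ for $1<q<p$, by H\"older's inequality. So does $(w_j\circ\Phi)_j$, which is therefore concentrating.
\end{proof}

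\subsection{Proof of Theorem~\ref{th:signed}}
Let $h=\one_\Omega\fin+\one_{\Omega^c}\fout$. In view of Proposition~\ref{prop:reduction}, we assume \eqref{eq:qcOmega} and have to decide when $h$ is stable on $\Omega$. By Lemma~\ref{le:localization}, stability follows if every $x_0\in\overline\Omega$ has the following property:
\begin{equation}\label{eq:local}
\text{for each $\eps>0$ there is $r>0$ such that $h+\eps\abs\cdot^p$ is stable on $\Omega\cap B(x_0,r)$.}
\end{equation}
Using the Lipschitz bound for $\abs A\le1$ and \eqref{eq:modulus} for $\abs A>1$, we also note that
\begin{equation}\label{eq:modulus2}
\abs{\fin(x,A)-\fin(y,A)}+\abs{\fout(x,A)-\fout(y,A)}\le C\abs A+2\omega(\abs{x-y})\abs A^p.
\end{equation}

\textit{Step 1: For every $x_0\in\overline\Omega$, the integrand $\fin(x_0,\cdot)$ is stable on $\R^n$.}
For a.e.~$x\in\Omega$, the function $h_x=f(x,0,\cdot)-f(x,0,0)$ is quasiconvex and of $p$-growth, hence $p$-Lipschitz \cite[Proposition~2.32]{Dac}. Let $w\in C_c^\infty(\R^n;\R^m)$. Then $v=I_{1-\alpha}w$ is smooth and $v(y)=O(\abs y^{1-\alpha-n})$. If $\chi\in C_c^\infty(\R^n)$ equals $1$ near the origin, it follows that $\nabla(\chi(\cdot/R)v)\to\na w$ in $L^1$ and $L^p$ as $R\to\infty$. Quasiconvexity and \eqref{eq:lip} now give $\I_{h_x}(\na w)\ge0$. By mollification this extends to all compactly supported $w\in\Sp(\R^n;\R^m)$.

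For a.e.~$x\in\Omega$ and every $\eps>0$, \eqref{eq:principal} and the Lipschitz bounds near $A=0$ imply
\[
\abs{h_x(A)-\fin(x,A)}\le C(x,\eps)\abs A+\eps\abs A^p.
\]
Thus $\fin(x,\cdot)$ is stable on $\R^n$ for a.e.~$x\in\Omega$. By \eqref{eq:modulus2}, the same holds at every point of $\overline\Omega$.
\medskip

\textit{Step 2: Interior points and part $(i)$.}
Let $x_0\in\overline\Omega$, and let $h_0$ be a $p$-Lipschitz integrand that agrees with $\one_\Omega\fin(x_0,\cdot)+\one_{\Omega^c}\fout(x_0,\cdot)$ on $B(x_0,2r)$. By \eqref{eq:tail} and \eqref{eq:modulus2}, every concentrating sequence vanishing outside $B(x_0,r)$ satisfies
\begin{equation}\label{eq:freeze}
\abs{\I_h(\na w_j)-\I_{h_0}(\na w_j)}\le2\omega(2r)\norm{\na w_j}_p^p+o(1).
\end{equation}
If $x_0\in\Omega$ and $r$ is small, or if $\fout(x_0,\cdot)\ge\fin(x_0,\cdot)$, we can take $h_0\ge\fin(x_0,\cdot)$. Then Step~1 gives \eqref{eq:local}. This proves $(i)$, and it settles the interior points in $(ii)$.
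\medskip

From now on, let $\Omega$ be of class $C^1$ and $x_0\in\partial\Omega$. We translate so that $x_0=0$, and set $\nu=\nu(0)$ and $b=\one_H\fin(0,\cdot)+\one_{H^c}\fout(0,\cdot)$. The left-hand side of \eqref{eq:half} is then $\I_b(\na\phi)$.
\medskip

\textit{Step 3: Comparison with the half-space.}
We claim that for each $\eps>0$ there are $r\in(0,1)$ and a $\frac12$-shear $\Phi$ with $\Phi(H)\cap B(0,2r)=\Omega\cap B(0,2r)$ such that
\begin{equation}\label{eq:compare}
\abs{\I_h(\na w_j)-\I_b(\na(w_j\circ\Phi))}\le\eps\norm{\na w_j}_p^p+o(1)
\end{equation}
for every concentrating sequence that vanishes outside $B(0,r)$.

Near the origin, $\Omega=\{x\cdot\nu<\gamma(x')\}$ with $\gamma\in C^1$, $\gamma(0)=0$ and $\nabla\gamma(0)=0$. Given $\delta\le\frac12$, the restriction of $\gamma$ to $\{\abs{x'}\le2r\}$ is $\delta$-Lipschitz for all small $r$. Its Lipschitz extension defines a $\delta$-shear $\Phi$ with $\Phi(H)\cap B(0,2r)=\Omega\cap B(0,2r)$. We apply \eqref{eq:freeze} with $h_0(x,A)=b(\Phi^{-1}(x),A)$, for which $\I_{h_0}(\na w_j)=\I_b((\na w_j)\circ\Phi)$. By \eqref{eq:lip}, Lemma~\ref{le:shear} and \eqref{eq:poincare}, the last quantity differs from $\I_b(\na(w_j\circ\Phi))$ by at most $C\delta^\vartheta\norm{\na w_j}_p^p+o(1)$. Choosing first $\delta$ and then $r$ small gives \eqref{eq:compare}.
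\medskip

\textit{Step 4: Sufficiency of \eqref{eq:half}.}
If $w\in\Spo(\Omega\cap B(0,r))$, then $w\circ\Phi\in\Spo(H)$. By Step~3, \eqref{eq:local} therefore follows once $b$ is stable on $H$. Fix $\eps>0$ and let $b_\eps=b+\eps\abs\cdot^p$. For $y\in\partial H$ and $\rho\in(0,1)$, the substitution $w=\rho^\alpha\phi((\cdot-y)/\rho)$ in \eqref{eq:half} shows that
\begin{equation}\label{eq:smallball}
\I_{b_\eps}(\na w)\ge-C_\eps\rho^n
\end{equation}
for all $w\in C_c^\infty(H\cap B(y,\rho);\R^m)$. Translating into $H$ and mollifying, we extend \eqref{eq:smallball} by \eqref{eq:lip} to all $w\in\Spo(H;\R^m)$ with compact support in $B(y,\rho)$.

Let $(w_j)_j\subset\Spo(H;\R^m)$ be concentrating, with supports in a compact set $K\subset\overline H$. For $\chi\in C_c^\infty(H)$, \eqref{eq:tail} and Step~1 give $\liminf_j\I_{b_\eps}(\na(\chi w_j))\ge0$. Cover $K$ by $H$ and at most $C(K)\rho^{1-n}$ balls of radius $\rho$ centered on $\partial H$. Lemma~\ref{le:localization} and \eqref{eq:smallball} yield
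\[
\liminf_{j\to\infty}\I_{b_\eps}(\na w_j)\ge-C(K)C_\eps\,\rho.
\]
Letting $\rho\to0$ and then $\eps\to0$ shows that $b$ is stable on $H$.
\medskip

\textit{Step 5: Necessity of \eqref{eq:half}.}
If the condition fails, there are $\eps_0>0$ and $\zeta_j\in C_c^\infty(H\cap B(0,1);\R^m)$ such that
\[
\I_b(\na\zeta_j)<-\eps_0t_j^p-j,\qquad\text{where }t_j=\norm{\na\zeta_j}_p.
\]
By \eqref{eq:lip} and \eqref{eq:poincare}, $\abs{\I_b(\na\zeta_j)}\le C(t_j+t_j^p)$, and so $t_j\to\infty$. Let $r_j=t_j^{-p/n}$ and $\tilde\zeta_j=r_j^\alpha\zeta_j(\cdot/r_j)$. Then $\norm{\na\tilde\zeta_j}_p=1$ and $\I_b(\na\tilde\zeta_j)\le-\eps_0$. Since $r_j\to0$, the sequence $(\tilde\zeta_j)_j$ is concentrating by \eqref{eq:poincare}.

Given $\eps>0$, take $r$ and $\Phi$ from Step~3 and set $w_j=\tilde\zeta_j\circ\Phi^{-1}$. This sequence is concentrating, and it lies in $\Spo(\Omega\cap B(0,r);\R^m)$ for large $j$. By Lemma~\ref{le:shear}, $\norm{\na w_j}_p^p\le C$ with $C$ independent of $\eps$. Hence \eqref{eq:compare} gives $\limsup_j\I_h(\na w_j)\le-\eps_0+C\eps$. For small $\eps$ this is negative, so $h$ is not stable on $\Omega$. \qed

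\begin{remark}\label{rem:examples}
In a) and b), let $\Omega\ne\emptyset$ be of class $C^1$.

a) For every $p\in(1,\infty)$ and $\eps>0$, the integrand $f=-\eps\one_{\Omega^c}\abs A^p$ violates \eqref{eq:halfhom}, by Remark~\ref{rem:optimal}. Thus Theorem~\ref{th:main} becomes false if \eqref{eq:lower} is required for just one $\eps$, however small. The example also shows that the lower bound on $\Omega^c$ suggested in \cite[Remark~4.2]{KS} is too weak.

b) Even quasiconvexity at every point of $\R^n$ is not sufficient. Let $n=m=p=2$ and $f=\one_\Omega\det A$, and take a boundary point with $H=\{y_2<0\}$. Let $\eta\in C_c^\infty(H)$ be non-negative and non-zero, $V=I_{1-\alpha}\eta$ and $\phi=(\partial_1\eta,\eta)$. Integration by parts gives
\[
\int_H\det\na\phi\dy=\int_H\det\nabla(\partial_1V,V)\dy=-\int_{\partial H}\abs{\partial_1V}^2\,dy_1<0,
\]
because $V$ is positive and decays at infinity. So $u\mapsto\int_\Omega\det\na u\dx$ is not weakly lower semicontinuous on $S_g^{\alpha,2}(\Omega;\R^2)$, whereas its classical analogue is constant on each Dirichlet class.

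c) Let $\Omega$ be any bounded open set, and let the principal part $h$ be positively $p$-homogeneous in $A$ and merely measurable in $x$. Then $h$ is stable on $\Omega$ if and only if, for all $x_0\in\overline\Omega$,
\[
\lim_{r\to0}\ \inf\bigl\{\I_h(\na w):w\in\Spo(\Omega\cap B(x_0,r);\R^m),\ \norm{\na w}_p=1\bigr\}\ge0.
\]
Indeed, this condition implies \eqref{eq:local}. Conversely, normalized sequences with shrinking supports are concentrating by \eqref{eq:poincare}.
\end{remark}

\subsection{A sharp half-space inequality}
We now compute how much of the fractional gradient can lie outside a half-space that supports the function.

\begin{proposition}\label{prop:sharp}
Let $H\subset\R^n$ be an open half-space. For all $\phi\in C_c^\infty(H)$,
\[
\int_{H^c}\abs{\na\phi}^2\dx\le\cos^2\Bigl(\frac{\pi\alpha}2\Bigr)\int_{\R^n}\abs{\na\phi}^2\dx,
\]
and the constant is optimal in every dimension.
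\end{proposition}

\begin{proof}
We may take $H=\{x_n>0\}$. Let $\beta=\frac{1-\alpha}2$ and $c=\sin(\pi\beta)=\cos(\pi\alpha/2)$.
\medskip

\textit{Step 1: Reduction to one variable.}
For $\kappa\ge0$ and $u\in C_c^\infty((0,\infty);\mathbb C)$, let $T^\pm_\kappa u$ be the function with Fourier transform $(i\tau\pm\kappa)(\kappa^2+\tau^2)^{-\beta}\hat u(\tau)$. For an interval $J$, set
\[
N_\kappa(u;J)=\frac12\int_J\abs{T^+_\kappa u}^2+\abs{T^-_\kappa u}^2\,dt.
\]
Let $\tilde\phi$ be the Fourier transform of $\phi$ in the first $n-1$ variables. By Plancherel's theorem and the parallelogram law,
\begin{equation}\label{eq:fibres}
\int_{\R^{n-1}\times J}\abs{\na\phi}^2\dx=(2\pi)^{1-n}\int_{\R^{n-1}}N_{\abs{\xi'}}(\tilde\phi(\xi',\cdot);J)\,d\xi',
\end{equation}
where the right-hand side means $N_0(\phi;J)$ if $n=1$. It thus suffices to prove $N_\kappa(u;(-\infty,0))\le c^2N_\kappa(u;\R)$.
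\medskip

\textit{Step 2: The inequality.}
Let $\Lap u(s)=\int_0^\infty e^{-st}u(t)\,dt$. By the Paley--Wiener theorem, there is $w\in L^2(0,\infty)$ with $\Lap w(s)=(s+\kappa)^\alpha\Lap u(s)$ for $\operatorname{Re}s>0$. Since $\alpha=1-2\beta$, it satisfies $\norm w_2^2=N_\kappa(u;\R)$. The identity
\[
(\kappa^2+\tau^2)^{-\beta}=\frac c\pi\int_\kappa^\infty(s^2-\kappa^2)^{-\beta}\frac{2s}{s^2+\tau^2}\,ds
\]
shows that this multiplier has the convolution kernel $\frac c\pi\int_\kappa^\infty(s^2-\kappa^2)^{-\beta}e^{-s\abs t}\,ds$. Convolving it with $u'\pm\kappa u$, we find for $t>0$ that
\[
T_\kappa^\pm u(-t)=\frac c\pi\int_\kappa^\infty e^{-st}M_\pm(s)\Lap w(s)\,ds,\qquad M_+=\Bigl(\frac{s+\kappa}{s-\kappa}\Bigr)^\beta,\quad M_-=\Bigl(\frac{s-\kappa}{s+\kappa}\Bigr)^{1-\beta}.
\]
That is, $T_\kappa^\pm u(-\,\cdot)=\frac c\pi S_\pm^*S_\pm w$ with $S_\pm=M_\pm^{1/2}\Lap:L^2(0,\infty)\to L^2(\kappa,\infty)$.

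Both weights are bounded by $M=(\frac{s+\kappa}{s-\kappa})^{1/2}$. Hence the positive kernel of $S_\pm S_\pm^*$ is at most $(M(s)M(r))^{1/2}/(s+r)$. For $\psi(s)=(M(s)/(s+\kappa))^{1/2}$ we compute
\[
\int_\kappa^\infty\frac{(M(s)M(r))^{1/2}}{s+r}\psi(r)\,dr=M(s)^{1/2}\int_\kappa^\infty\frac{dr}{(s+r)\sqrt{r-\kappa}}=\pi\psi(s).
\]
By Schur's test, $\norm{S_\pm}^2\le\pi$. This gives $N_\kappa(u;(-\infty,0))\le c^2\norm w_2^2$, as required.
\medskip

\textit{Step 3: Optimality.}
For $\kappa=0$, the operator $S_\pm^*S_\pm=\Lap^2$ has the kernel $1/(s+t)$, and its norm is exactly $\pi$ by Hilbert's inequality \cite[Theorem~316]{HLP}. Moreover, the functions $w$ that arise from real $u\in C_c^\infty((0,\infty))$ are dense in $L^2(0,\infty)$. Indeed, it is enough to approximate $w\in C_c^\infty((0,\infty))$ with mean zero. For such $w$, the function
\[
u(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-r)^{\alpha-1}w(r)\,dr
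\]
is smooth, vanishes near $0$, and satisfies $\hat w=(i\tau)^\alpha\hat u$ and $u,u'=O(t^{\alpha-2})$. Its cut-offs converge to it in $W^{1,2}(\R)$, which gives the approximation. This proves optimality for $n=1$.

For $n\ge2$, insert $\phi(x)=\eta(\eps x_1,\dots,\eps x_{n-1})u(x_n)$ with $0\ne\eta\in C_c^\infty(\R^{n-1})$ into \eqref{eq:fibres}. The map $\kappa\mapsto N_\kappa(u;J)$ is continuous on $[0,\infty)$ and grows polynomially. So the quotient of the two integrals in the statement tends to $N_0(u;(-\infty,0))/N_0(u;\R)$ as $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
The integrand is convex in $\Omega$, and \eqref{eq:halfhom} reads
\[
(1+\lambda)\int_{H^c}\abs{\na\phi}^2\dy\le\int_{\R^n}\abs{\na\phi}^2\dy\qquad\text{for all }\phi\in C_c^\infty(H;\R^m).
\]
By Proposition~\ref{prop:sharp}, this holds exactly when $(1+\lambda)\cos^2(\pi\alpha/2)\le1$. Now apply Theorem~\ref{th:signed}\,$(ii)$.
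\end{proof}

\section{Relaxation}\label{sec:relax}

We return to $p\in[1,\infty]$ and a measurable set $\Omega$.

\begin{proof}[Proof of Theorem~\ref{th:relax}]
The lower bound for $\Frel(u)$ is Theorem~\ref{th:sufficient}. For the upper bound, write $\Of$ as a disjoint union of admissible sets $D_l$, $l\in\N$. Given $N\in\N$, split each of $D_1,\dots,D_N$ into $N$ measurable pieces, according to the smallest index $i\le N$ that maximizes $e_i(x,u(x),\na u(x))$. The pieces are admissible, so Lemma~\ref{le:upper} gives
\[
\Frel(u)\le\F(u)-\int_{D_1\cup\dots\cup D_N}\max_{i\le N}e_i(x,u,\na u)\dx.
\]
The integrands are non-negative because $e_1=0$, and they increase to $(f-f^{\qc})(x,u,\na u)$. By monotone convergence,
\[
\Frel(u)\le\F(u)-\int_{\Of}(f-f^{\qc})(x,u,\na u)\dx,
\]
which is the claimed upper bound.
\end{proof}

\begin{remark}
Let $1<p<\infty$, let $\Omega$ be bounded and measurable, and suppose in addition that $f\ge c\abs A^p-a(x)$ with $c>0$ and $a\in L^1(\R^n)$. By \eqref{eq:poincare}, the sublevel sets of $\F$ are bounded, and the weak topology is metrizable on bounded sets. Hence $\Frel$ is the weakly lower semicontinuous envelope of $\F$. It attains its minimum, which equals $\inf\F$. In particular, $\F$ itself has a minimizer if $f$ is quasiconvex on the free region.
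\end{remark}

\end{document}
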